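\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ch}{\breve{\mathfrak{t}}_+}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\Mreg}{(T^\ast K)_{\mathrm{reg}}}
\newcommand{\minv}{\mu_{\mathrm{inv}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title[The Maurer--Cartan form and the Kirwin--Wu polarization]
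{Mabuchi rays, the Maurer--Cartan form and \\ the Kirwin--Wu polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baier, Hilgert, Kaya, Mour\~ao and Nunes proved that the invariant K\"ahler
polarizations on the cotangent bundle of a compact Lie group $K$ converge along
Mabuchi rays to the mixed polarization of Kirwin and Wu, and that the half-form
corrected quantum states converge with them. We give a short proof of both results.

In $KAK$ coordinates, the Maurer--Cartan form of $K_\CC$ exhibits each of these
K\"ahler polarizations as the graph of an explicit block diagonal matrix over the
Kirwin--Wu polarization. Along a ray this matrix tends to zero. The same formula
gives the limit of the half-forms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K$ be a compact, connected and simply connected Lie group. A strictly convex
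invariant function $g$ on its Lie algebra $\kk$ determines a K\"ahler polarization
$\Pm_g$ on $T^\ast K\cong K\times\kk$, by means of the map
$\Psi_g(x,\eta)=xe^{i\nabla g(\eta)}$ to the complexification $K_\CC$. In this family
the Mabuchi rays are the half-lines $g_t=g+th$. The regular stratum $\Mreg$ also carries
the mixed polarization $\Pm_\KW$ of Kirwin and Wu \cite{KW}, whose complex directions
come from a product of two flag manifolds. The two kinds of polarization are defined
by the two legs of the diagram
\[
\begin{tikzcd}[column sep=small]
 & \Mreg \ar[ld, "\Psi_g" swap] \ar[rd, "{(\minv,\pi_\KW)}"] & \\
 K_\CC & & \ch\times K_\CC/B\times K_\CC/B_-
\end{tikzcd}
\]
where $\ch$ is the open Weyl chamber and $B,B_-$ are opposite Borel subgroups.

Our purpose is to give a simpler proof of the two convergence theorems of Baier,
Hilgert, Kaya, Mour\~ao and Nunes \cite{BHKMN}. In both, $g$ and $h$ are smooth and
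invariant, $g$ is convex and $h$ is strictly convex. The first is
\cite[Thm.~4.9]{BHKMN}, which is stated there for pointwise convergence.

\begin{theorem*}[see Thm.~\ref{thm:pol} below]
As $t\to\infty$, the polarizations $\Pm_{g+th}$ tend to $\Pm_\KW$ in the Lagrangian
Grassmannian. On compact subsets of $\Mreg$ the error is $O(1/t)$, together with all
its derivatives.
\end{theorem*}

The second is \cite[Thm.~5.5]{BHKMN}. It concerns the half-form corrected states
$s^g_{\lambda,A}$ attached to a highest weight $\lambda$ and to $A\in\End V_\lambda$.

\begin{theorem*}[see Thm.~\ref{thm:states} below]
As $t\to\infty$, the states $s^{g+th}_{\lambda,A}$ converge on $\Mreg$ to the
distributional state $s^\KW_{\lambda,A}$, which is supported on
$\minv^{-1}(\lambda+\rho)$.
\end{theorem*}

The proof starts from the product rule. In $KAK$ coordinates $\Psi_g$ reads
$z=x_1e^{iY}x_2^{-1}$ with $Y=\nabla g(\xi)$ and $\xi\in\ch$, so that
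\[
 \Ad_{x_2}^{-1}(z^{-1}dz)=\Ad_{e^{-iY}}(x_1^{-1}dx_1)-x_2^{-1}dx_2+i\,dY .
\]
The components of this form span the $(1,0)$-covectors of $\Pm_g$. Each has one term
which dominates as $t\to\infty$, and the dominant terms are the covectors which define
$\Pm_\KW$. This is the first theorem, proved in Section~\ref{sec:KW}. The wedge product
of the same components gives the limit of the half-forms. The second theorem then
reduces to a Gaussian integral, in Section~\ref{sec:states}.

The proof of the first theorem in \cite{BHKMN} works with functions. It generates
$\Pm_\KW$ locally through the Borel--Weil embedding, expands matrix coefficients in
Fourier harmonics for a torus action on $\Mreg$, and passes from limits of their
quotients and logarithms to a limit of polarizations. Matrix coefficients are also the
tool in the later work on symmetric spaces \cite{BFHMN,FHMN}. The half-forms require a
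separate calculation, \cite[Lemma~4.14]{BHKMN}, and that calculation is the closest
precedent for ours, since it too rescales $(1,0)$-forms root by root. It is carried out
in the left trivialization with the frame of \cite{KMN}, and so it needs the
differential of the exponential map of $K_\CC$ and the Hessian of $g$ in the root
directions. In $KAK$ coordinates neither appears, and the limit can be compared directly
with the definition of $\Pm_\KW$. Thus one calculation replaces both arguments, and the
first theorem needs no representation theory beyond the root decomposition.

The ingredients are classical. The displayed identity is the one that underlies the
integration formula for the Cartan decomposition \cite[Prop.~5.28]{Knapp}; see
\cite{Delcroix} for related calculations with invariant K\"ahler metrics on $K_\CC$. In
the torus directions our argument is the toric one of \cite{BFMN} (cf.\ also \cite{LW}).
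The Gaussian integral is Laplace's method, applied to the same phase function as in
\cite[Lemma~5.4]{BHKMN}. An early limit theorem of this kind, for symmetric spaces of
rank one, is due to Sz\H{o}ke \cite{Szoke}. We have not seen the manuscript \cite{KW}.
From \cite{BHKMN} we take definitions, but we invoke none of its results. Its
Theorem~3.13, on Bohr--Sommerfeld supports for general fibering polarizations, is
independent of the two convergence theorems and is not treated here.

\section{Preliminaries}

\subsection{Lie theoretic conventions}
Let $n=\dim K$, and let $T\subset K$ be a maximal torus of dimension $r$, with Lie
algebra $\ft$. We identify $\kk^\ast$ with $\kk$ by an invariant inner product, which we
extend bilinearly to $\kk_\CC$. A vector $v$ in a representation $\pi$ has \emph{weight}
$\nu\in\ft$ if
\[
 \pi(e^{iH})v=e^{\langle\nu,H\rangle}v\qquad\text{for all } H\in\ft .
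\]
Fix an open Weyl chamber $\ch$. It determines the positive roots $\alpha>0$ and their
half-sum $\rho$. We denote by $B$ and $B_-$ the Borel subgroups of $K_\CC$ generated by
$T_\CC$ and the positive, respectively negative, root spaces.

An orthonormal basis $H_1,\dots,H_r$ of $\ft$ and root vectors $E_{\pm\alpha}$ form a
basis of $\kk_\CC$. The components of a $\kk_\CC$-valued form $\theta$ in this basis are
written $\theta^j$ and $\theta^{\pm\alpha}$, and $\theta^\ft=\sum_j\theta^jH_j$.

\subsection{$KAK$ coordinates on $T^\ast K$}
Left translation identifies $T^\ast K$ with $K\times\kk$. The Liouville form at
$(x,\eta)$ is $\Theta=\langle\eta,x^{-1}dx\rangle$, and $\omega=-d\Theta$. The regular
stratum $\Mreg$ is the set where $\eta$ is regular. It is the base of the principal
$T$-bundle
\[
 q:K\times\ch\times K\to\Mreg,\qquad
 q(x_1,\xi,x_2)=(x_1x_2^{-1},\Ad_{x_2}\xi),
\]
where $T$ acts by right multiplication on $x_1$ and $x_2$ simultaneously. Since $q$ is a
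surjective submersion, $q^\ast$ is injective on covectors, and we may compute on the total
space. We omit $q^\ast$ when it is applied to functions. Put
\[
 \theta_1=x_1^{-1}dx_1,\qquad\theta_2=x_2^{-1}dx_2,\qquad\tau=\theta_1^\ft-\theta_2^\ft .
\]
Then $q^\ast\Theta=\langle\xi,\tau\rangle$. The $2n$ forms
\begin{equation}\label{eq:coframe}
 d\xi^j,\ \theta_1^{-\alpha},\ \theta_2^{\alpha}\qquad\text{and}\qquad
 \tau^j,\ \theta_2^{-\alpha},\ \theta_1^{\alpha}\qquad(1\le j\le r,\ \alpha>0)
\end{equation}
are pointwise independent and vanish on the fibers of $q$. They are therefore a frame for
the pull-back of the complexified cotangent bundle of $\Mreg$.

The Liouville measure is a multiple of the product of Haar measure on $K$ and Lebesgue
measure on $\kk$. By Weyl's integration formula on $\kk$ \cite[Ch.~IX, \S6.3]{Bourbaki},
it has a constant multiple $dm$ such that
\begin{equation}\label{eq:weyl}
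 \int\varphi\,dm=\int_{\ch}P(\xi)^2\int_{K\times K}
 \varphi\big(q(x_1,\xi,x_2)\big)\,dx_1\,dx_2\,d\xi .
\end{equation}
Here $P(\xi)=\prod_{\alpha>0}\langle\alpha,\xi\rangle$, the Haar measures have mass one
and $d\xi$ is Euclidean. We use $dm$, which is the normalization in
\cite[Lemma~5.4]{BHKMN}, to regard functions as distributions.

\subsection{The polarizations}
For a polarization $\Pm$, let $\Pm^\ast$ be the bundle of complex covectors which
annihilate $\overline\Pm$, and let $\KK_\Pm=\bigwedge^n\Pm^\ast$ be its canonical bundle.
The assignment $\Pm\mapsto\Pm^\ast$ is a diffeomorphism of Grassmannians, so convergence
of polarizations may be checked on $\Pm^\ast$.

As in \cite{BHKMN}, \emph{strictly convex} means that the Hessian is positive definite
(see also Remark~\ref{rem:sharp}). Let $g$ be a smooth, $\Ad$-invariant, strictly convex
function on $\kk$. Then $\nabla g$ is an open embedding, and by the polar decomposition so
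is
\[
 \Psi_g:T^\ast K\to K_\CC,\qquad \Psi_g(x,\eta)=xe^{i\nabla g(\eta)} .
\]

\begin{definition}[{\cite{KMN}}]
The K\"ahler polarization $\Pm_g$ is defined by letting $\Pm_g^\ast$ be the pull-back under
$\Psi_g$ of the $(1,0)$-covectors of $K_\CC$.
\end{definition}

For any smooth invariant $g$, the gradient is equivariant. In particular it maps $\ft$
into the centralizer of $T$, which is $\ft$. On $\ft$ we write
\[
 Y_g=\nabla(g\vert_\ft),\qquad G_g=\operatorname{Hess}(g\vert_\ft),\qquad
 \eps_\alpha(g)=e^{-\langle\alpha,Y_g\rangle}\quad(\alpha>0).
\]
Then $dY_g=G_g\,d\xi$, and equivariance gives
\begin{equation}\label{eq:z}
 \Psi_g\big(q(x_1,\xi,x_2)\big)=x_1e^{iY_g(\xi)}x_2^{-1}.
\end{equation}
Only the Weyl-invariant function $g\vert_\ft$ enters this formula and the proofs below.

The moment map of the $K\times K$-action sends $q(x_1,\xi,x_2)$ to
$(\Ad_{x_1}\xi,-\Ad_{x_2}\xi)$. Its image is identified with
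$\ch\times K_\CC/B\times K_\CC/B_-$ by the two maps
\[
 \minv\big(q(x_1,\xi,x_2)\big)=\xi,\qquad
 \pi_\KW\big(q(x_1,\xi,x_2)\big)=(x_1B,\,x_2B_-).
\]

\begin{definition}[{\cite[Def.~4.1]{BHKMN}}]
The Kirwin--Wu polarization $\Pm_\KW$ on $\Mreg$ is defined by letting $\Pm_\KW^\ast$ be
spanned by the components of $d\minv$ and the pull-backs under $\pi_\KW$ of the
$(1,0)$-covectors of $K_\CC/B\times K_\CC/B_-$.
\end{definition}

\begin{remark}
With our sign for weights, this complex structure is the one which is K\"ahler for the
reduced symplectic forms. Indeed, on a level set of $\xi$ we have
$q^\ast\omega=\frac12\langle\xi,[\theta_1,\theta_1]-[\theta_2,\theta_2]\rangle$. The
$(1,0)$-vectors of the two factors are represented by the $E_{-\alpha}$ and the $E_\alpha$
respectively, and
\[
 \pm i\,\langle\xi,[E_{\pm\alpha},\overline{E_{\pm\alpha}}]\rangle
 =\langle\alpha,\xi\rangle\,\langle E_{\pm\alpha},\overline{E_{\pm\alpha}}\rangle>0 .
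\]
\end{remark}

From now on $g_t=g+th$ for $t>0$, where $g$ and $h$ are smooth and invariant, $g$ is convex
(possibly zero) and $h$ is strictly convex. Convergence in $C^\infty$ means locally uniform
convergence of all derivatives.

\section{The Kirwin--Wu polarization as a limit}\label{sec:KW}

\subsection{Local description of the polarizations}

\begin{lemma}\label{lem:frames}
\textup{(a)} The forms $d\xi^j$, $\theta_1^{-\alpha}$, $\theta_2^{\alpha}$, with
$\alpha>0$, are a frame of $q^\ast\Pm_\KW^\ast$.

\textup{(b)} If $g$ is strictly convex, a frame of $q^\ast\Pm_g^\ast$ is given by the
components $\zeta^j$ of $\zeta^\ft$ and the forms $\zeta^{\pm\alpha}$, where
\[
 \zeta^\ft=d\xi-iG_g^{-1}\tau,\qquad
 \zeta^{-\alpha}=\theta_1^{-\alpha}-\eps_\alpha(g)\,\theta_2^{-\alpha},\qquad
 \zeta^{\alpha}=\theta_2^{\alpha}-\eps_\alpha(g)\,\theta_1^{\alpha}.
\]
\end{lemma}

\begin{proof}
The $(1,0)$-covectors of $K_\CC$ are the complex linear functionals of the Maurer--Cartan
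form $z^{-1}dz$.

(a) Those pulled back from $K_\CC/B$ are the functionals which vanish on the Lie algebra of
$B$. They are spanned by the components $(z^{-1}dz)^{-\alpha}$, which restrict to
$\theta_1^{-\alpha}$ for $z=x_1\in K$. In the same way $K_\CC/B_-$ contributes the
$\theta_2^\alpha$.

(b) For $z=x_1e^{iY_g}x_2^{-1}$ as in \eqref{eq:z}, the product rule gives
\[
 \vartheta:=\Ad_{x_2}^{-1}(z^{-1}dz)=\Ad_{e^{-iY_g}}\theta_1-\theta_2+iG_g\,d\xi .
\]
As $\Ad_{x_2}$ is complex linear, the components of $\vartheta$ span $q^\ast\Pm_g^\ast$.
Now $\Ad_{e^{-iY_g}}$ fixes $\ft$ and multiplies $E_{\pm\alpha}$ by
$\eps_\alpha(g)^{\pm1}$, so these components are
\begin{equation}\label{eq:components}
 \vartheta^\ft=iG_g\,\zeta^\ft,\qquad
 \vartheta^{-\alpha}=\eps_\alpha(g)^{-1}\zeta^{-\alpha},\qquad
 \vartheta^{\alpha}=-\zeta^{\alpha}.
\end{equation}
Since $G_g$ is invertible, the claim follows.
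\end{proof}

\subsection{Convergence of the polarizations}

\begin{theorem}\label{thm:pol}
As $t\to\infty$ we have $\Pm_{g_t}\to\Pm_\KW$ on $\Mreg$. On compact subsets the error is
$O(1/t)$, together with all its derivatives.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:frames}, $q^\ast\Pm_{g_t}^\ast$ is the graph of a linear map from
$q^\ast\Pm_\KW^\ast$ to the span of the last $n$ forms in \eqref{eq:coframe}. This map is
block diagonal, with blocks $-iG_{g_t}^{-1}$ and $-\eps_\alpha(g_t)$. Graphs form a standard
chart of the Grassmannian, so it suffices to estimate
\begin{equation}\label{eq:small}
 G_{g_t}^{-1}=t^{-1}(G_h+t^{-1}G_g)^{-1},\qquad
 \eps_\alpha(g_t)=\eps_\alpha(g)\,e^{-t\langle\alpha,Y_h\rangle}.
\end{equation}
The first expression and its derivatives are $O(1/t)$ on compact sets, because $G_h$ is
invertible. For the second, let $\xi\in\ch$ and let $s_\alpha$ be the reflection in
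$\alpha>0$. Invariance and strict convexity of $h$ give
\[
 0=h(s_\alpha\xi)-h(\xi)>\langle Y_h(\xi),s_\alpha\xi-\xi\rangle
 =-\frac{2\langle\alpha,\xi\rangle}{\langle\alpha,\alpha\rangle}\,
 \langle\alpha,Y_h(\xi)\rangle .
\]
Hence $\langle\alpha,Y_h\rangle>0$ on $\ch$, so that $\eps_\alpha(g_t)$ and its derivatives
decay exponentially on compact subsets.
\end{proof}

\begin{remark}\label{rem:sharp}
The proof gives an exact criterion. A sequence $\Pm_{g_k}$ converges to $\Pm_\KW$ at a point
over $\xi\in\ch$ if and only if $G_{g_k}(\xi)^{-1}\to0$ and
$\langle\alpha,Y_{g_k}(\xi)\rangle\to+\infty$ for all $\alpha>0$. In particular the
hypothesis on the Hessian of $h$ is needed. If $g$ is strictly convex and $G_h(\xi)v=0$ for
some $v\neq0$, then $G_{g_t}^{-1}G_gv=v$ at $\xi$ for all $t$, and convergence fails there.
\end{remark}

\subsection{Half-forms along a ray}
Let $\Omega_g$ be the pull-back under $\Psi_g$ of the left-invariant holomorphic volume form
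of $K_\CC$ which takes the value $1$ on the basis consisting of $H_1,\dots,H_r$, followed by
the pairs $E_\alpha,E_{-\alpha}$. Another choice of basis multiplies all the $n$-forms below
by a common constant. Following \cite[Prop.~4.13]{BHKMN}, put
\[
 \widehat\Omega_g=\frac{e^{-2\langle\rho,Y_g\rangle}}{1+\det G_g}\,\Omega_g
 \qquad\text{on }\Mreg .
\]

\begin{proposition}\label{prop:forms}
The forms $\widehat\Omega_{g_t}$ converge in $C^\infty$ to the nowhere vanishing section
$\widehat\Omega_\KW$ of $\KK_{\Pm_\KW}$ determined by
\[
 q^\ast\widehat\Omega_\KW
 =i^r\bigwedge_{j=1}^rd\xi^j\wedge\bigwedge_{\alpha>0}
 (\theta_1^{-\alpha}\wedge\theta_2^{\alpha}).
\]
\end{proposition}

\begin{proof}
The right-hand side is horizontal and $T$-invariant, so it descends to $\Mreg$. It is a frame
of the canonical bundle by Lemma~\ref{lem:frames}(a). Since $\det\Ad_{x_2}=1$, the form
$q^\ast\Omega_g$ is the wedge product of the components \eqref{eq:components}. Using
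$\prod_{\alpha>0}\eps_\alpha(g)^{-1}=e^{2\langle\rho,Y_g\rangle}$ we obtain
\[
 q^\ast\widehat\Omega_g=\frac{i^r}{1+\det G_g^{-1}}\,
 \bigwedge_{j=1}^r\zeta^j\wedge\bigwedge_{\alpha>0}(\zeta^{-\alpha}\wedge\zeta^{\alpha}).
\]
Replace $g$ by $g_t$, and recall that both quantities in \eqref{eq:small} tend to zero in
$C^\infty$.
\end{proof}

The half-form bundle of each of these polarizations is the trivial line bundle with a frame
$\widehat\Omega^{1/2}_\bullet$ whose square is identified with $\widehat\Omega_\bullet$.
Accordingly,
\[
 \Omega_g^{1/2}=e^{\langle\rho,Y_g\rangle}(1+\det G_g)^{1/2}\,\widehat\Omega_g^{1/2}.
\]

\section{The quantum states}\label{sec:states}

\subsection{Convergence at infinite geodesic time}
The prequantum line bundle $L$ is trivial, with connection $d+i\Theta$. Let
$(\pi_\lambda,V_\lambda)$ be the irreducible representation of highest weight $\lambda$, let
$\Pi_\lambda$ be the orthogonal projection onto its highest weight line, and let
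$A\in\End V_\lambda$. Set $\xi_0=\lambda+\rho\in\ch$, and define
\begin{gather*}
 f^g_{\lambda,A}=\tr\big(\pi_\lambda(\Psi_g)A\big),\qquad
 F_{\lambda,A}=\tr\big(\pi_\lambda(x_1)\Pi_\lambda\pi_\lambda(x_2)^{-1}A\big),\\
 \kappa_g=\langle\xi,Y_g\rangle-g(\xi).
\end{gather*}
The function $F_{\lambda,A}$ descends to $\Mreg$ because $\Pi_\lambda$ commutes with $T$. Let
$\delta_{\xi_0}$ be the image under $q$ of Haar measure on $K\times\{\xi_0\}\times K$. It is
the invariant probability measure on $\minv^{-1}(\xi_0)$.

\begin{definition}[{\cite[\S5.1]{BHKMN}}]
The K\"ahler and Kirwin--Wu states are
\begin{align*}
 s^g_{\lambda,A}&=e^{-g(\xi_0)}f^g_{\lambda,A}\,e^{-\kappa_g}\otimes\Omega_g^{1/2}
 =:u_g\otimes\widehat\Omega_g^{1/2},\\
 s^\KW_{\lambda,A}&=(2\pi)^{r/2}P(\xi_0)^2F_{\lambda,A}\,\delta_{\xi_0}
 \otimes\widehat\Omega_\KW^{1/2}=:u_\KW\otimes\widehat\Omega_\KW^{1/2}.
\end{align*}
\end{definition}

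To separate the growth rates in $u_g$, put
\[
 F^g_{\lambda,A}=e^{-\langle\lambda,Y_g\rangle}f^g_{\lambda,A},\qquad
 \psi_g(\xi)=g(\xi_0)-g(\xi)+\langle\xi-\xi_0,Y_g(\xi)\rangle .
\]
The function $\psi_g$ depends linearly on $g$, and the definitions give
\begin{equation}\label{eq:u}
 u_g=F^g_{\lambda,A}\,(1+\det G_g)^{1/2}\,e^{-\psi_g}.
\end{equation}
Every weight of $V_\lambda$ has the form $\lambda-\sum_{\alpha>0}k_\alpha\alpha$ with integers
$k_\alpha\geq0$. On the corresponding weight space,
$e^{-\langle\lambda,Y_g\rangle}\pi_\lambda(e^{iY_g})$ acts by
$\prod_{\alpha>0}\eps_\alpha(g)^{k_\alpha}$. Along $g_t$ this operator therefore tends to
$\Pi_\lambda$. Together with \eqref{eq:z} and $G_{g_t}=G_g+tG_h$, this shows that
\begin{equation}\label{eq:limits}
 F^{g_t}_{\lambda,A}\to F_{\lambda,A},\qquad
 t^{-r}(1+\det G_{g_t})\to\det G_h\qquad\text{in }C^\infty .
\end{equation}

\begin{lemma}[Laplace's method]\label{lem:laplace}
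Let $b_t$ be continuous functions on $\ft$, supported in a fixed compact set, which converge
uniformly to $b$. Then
\[
 \lim_{t\to\infty}t^{r/2}\int_\ft b_t\,e^{-t\psi_h}\,d\xi
 =(2\pi)^{r/2}\big(\det G_h(\xi_0)\big)^{-1/2}\,b(\xi_0).
\]
\end{lemma}

\begin{proof}
We have $\psi_h(\xi_0)=0$ and $\nabla\psi_h(\xi)=G_h(\xi)(\xi-\xi_0)$. Hence
\[
 t\,\psi_h(\xi_0+v/\sqrt t)=\int_0^1s\,\big\langle v,G_h(\xi_0+sv/\sqrt t)\,v\big\rangle\,ds .
\]
This tends to $\frac12\langle v,G_h(\xi_0)v\rangle$. Fix a ball about $\xi_0$ which contains
the supports. There is $c>0$ such that the same expression is at least $c|v|^2$ whenever
$\xi_0+v/\sqrt t$ lies in this ball. Substitute $\xi=\xi_0+v/\sqrt t$ and apply dominated
convergence.
\end{proof}

\begin{theorem}\label{thm:states}
On $\Mreg$ we have $\lim_{t\to\infty}s^{g_t}_{\lambda,A}=s^\KW_{\lambda,A}$. More precisely,
$\widehat\Omega_{g_t}\to\widehat\Omega_\KW$ in $C^\infty$, and
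\[
 \lim_{t\to\infty}\int u_{g_t}\varphi_t\,dm
 =(2\pi)^{r/2}P(\xi_0)^2\int F_{\lambda,A}\,\varphi\,d\delta_{\xi_0}
\]
whenever the $\varphi_t$ are continuous, are supported in a fixed compact subset of $\Mreg$,
and converge uniformly to $\varphi$.
\end{theorem}

\begin{proof}
The assertion about forms is Proposition~\ref{prop:forms}. By \eqref{eq:weyl}, \eqref{eq:u}
and $\psi_{g_t}=\psi_g+t\psi_h$, the integral on the left equals
$t^{r/2}\int b_t\,e^{-t\psi_h}d\xi$, where
\[
 b_t=P^2e^{-\psi_g}\big(t^{-r}(1+\det G_{g_t})\big)^{1/2}
 \int_{K\times K}F^{g_t}_{\lambda,A}\,\varphi_t\,dx_1\,dx_2 .
\]
These functions are supported in a fixed compact subset of $\ch$. By \eqref{eq:limits} they
converge uniformly to a function $b$, and since $\psi_g(\xi_0)=0$,
\[
 b(\xi_0)=P(\xi_0)^2\big(\det G_h(\xi_0)\big)^{1/2}\int F_{\lambda,A}\,\varphi\,d\delta_{\xi_0}.
\]
Now apply Lemma~\ref{lem:laplace}. The two determinants cancel.
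\end{proof}

\begin{remark}
By irreducibility, the operators $\pi_\lambda(x_1)\Pi_\lambda\pi_\lambda(x_2)^{-1}$ span
$\End V_\lambda$, so $s^\KW_{\lambda,A}\neq0$ for $A\neq0$. Limit states with different
$\lambda$ have disjoint supports. Passing to the limit is therefore a $K\times K$-equivariant
linear isomorphism from the span of the K\"ahler states onto the span of the Kirwin--Wu states.
\end{remark}

\subsection{Polarized factors}
Theorem~\ref{thm:states} uses the frames $\widehat\Omega^{1/2}_\bullet$, as does the proof in
\cite{BHKMN}. The appendix of that paper formulates convergence in terms of local products of
\emph{polarized} factors. We conclude by deducing this formulation, which includes the fact
that the limit is polarized \cite[Cor.~5.7]{BHKMN}.

A distributional section of $L$ is polarized if its covariant derivatives along $\overline\Pm$
vanish. For $\Pm_g$ this holds for $fe^{-\kappa_g}$ whenever $f$ is holomorphic, because
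\[
 q^\ast(d\kappa_g-i\Theta)=\langle\xi,dY_g-i\tau\rangle=-i\langle\xi,\vartheta^\ft\rangle
\]
is of type $(1,0)$. A half-form is polarized if its square is closed. For $\Pm_g$ this means
that the square is holomorphic. For $\Pm_\KW$, let $y^1,\dots,y^{n-r}$ be local holomorphic
coordinates on $K_\CC/B\times K_\CC/B_-$. The form $c\,\bigwedge d\xi^j\wedge\bigwedge dy^k$ is
closed exactly when $c$ is locally a function of $(\xi,y)$ which is holomorphic in $y$. This is
the condition of \cite[Def.~3.7]{BHKMN}.

\begin{corollary}
Each point of $\Mreg$ has a neighborhood on which there are factorizations
\[
 s^{g_t}_{\lambda,A}=\sigma_t\otimes\beta_t\quad(t\text{ large}),\qquad
 s^\KW_{\lambda,A}=\sigma_\infty\otimes\beta_\infty
\]
with all factors polarized, such that $\sigma_t\to\sigma_\infty$ as distributions and
$\beta_t^2\to\beta_\infty^2$ in $C^\infty$.
\end{corollary}

\begin{proof}
As $K$ is simply connected, $\rho$ is a highest weight. If the given point is
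$q(x_1,\xi,x_2)$, take $A'=\pi_\rho(x_2x_1^{-1})$, so that $F_{\rho,A'}=1$ there. By
\eqref{eq:limits},
\[
 w_t:=t^{r/2}(1+\det G_{g_t})^{-1/2}F^{g_t}_{\rho,A'}\ \longrightarrow\
 w_\infty:=(\det G_h)^{-1/2}F_{\rho,A'}
\]
in $C^\infty$. On a small neighborhood of the point these functions have no zeros for large
$t$. Put
\[
 \sigma_t=w_tu_{g_t},\quad\beta_t=w_t^{-1}\widehat\Omega_{g_t}^{1/2},\qquad
 \sigma_\infty=w_\infty u_\KW,\quad\beta_\infty=w_\infty^{-1}\widehat\Omega_\KW^{1/2}.
\]
The required convergence follows from Theorem~\ref{thm:states}. For finite $t$ the factors are
polarized, since
\[
 \sigma_t=t^{r/2}e^{-g_t(\xi_0)}f^{g_t}_{\rho,A'}f^{g_t}_{\lambda,A}\,e^{-\kappa_{g_t}},\qquad
 \beta_t^2=t^{-r}(f^{g_t}_{\rho,A'})^{-2}\,\Omega_{g_t}.
\]
The form $\beta_\infty^2$ is closed, being a $C^\infty$ limit of closed forms.

Finally, let $X$ be a local section of $\overline{\Pm_\KW}$, and let $X_t$ be its orthogonal
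projection to $\overline{\Pm_{g_t}}$ for any fixed Hermitian metric. By
Theorem~\ref{thm:pol}, $X_t\to X$ in $C^\infty$. Let $D_t$ and $D$ be the transposes, with
respect to $dm$, of covariant differentiation along $X_t$ and $X$. For a smooth test function
$\varphi$ we have $\int\sigma_tD_t\varphi\,dm=0$. Theorem~\ref{thm:states}, applied to
$\varphi_t=w_tD_t\varphi$, shows that $\sigma_\infty$ vanishes on $D\varphi$. Thus
$\sigma_\infty$ is polarized.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFHMN}
T.~Baier, A.~C.~Ferreira, J.~Hilgert, J.~M.~Mour\~ao and J.~P.~Nunes,
\emph{Fibering polarizations and Mabuchi rays on symmetric spaces of compact type},
arXiv:2404.19697.

\bibitem{BFMN}
T.~Baier, C.~Florentino, J.~M.~Mour\~ao and J.~P.~Nunes,
\emph{Toric K\"ahler metrics seen from infinity, quantization and compact tropical amoebas},
J. Differential Geom. \textbf{89} (2011), 411--454.

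\bibitem{BHKMN}
T.~Baier, J.~Hilgert, O.~Kaya, J.~M.~Mour\~ao and J.~P.~Nunes,
\emph{Quantization in fibering polarizations, Mabuchi rays and geometric Peter--Weyl theorem},
J. Geom. Phys. \textbf{207}, article 105355. Numbering refers to arXiv:2301.10853.

\bibitem{Bourbaki}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9}, Springer, 2005.

\bibitem{Delcroix}
T.~Delcroix, \emph{K\"ahler--Einstein metrics on group compactifications},
Geom. Funct. Anal. \textbf{27} (2017), 78--129.

\bibitem{FHMN}
A.~C.~Ferreira, J.~Hilgert, J.~M.~Mour\~ao and J.~P.~Nunes,
\emph{Unitary equivalence of quantization of different Schr\"odinger models and
Fourier--Helgason transform}, arXiv:2606.20290.

\bibitem{KMN}
W.~D.~Kirwin, J.~M.~Mour\~ao and J.~P.~Nunes,
\emph{Complex time evolution in geometric quantization and generalized coherent state
transforms}, J. Funct. Anal. \textbf{265} (2013), 1460--1493.

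\bibitem{KW}
W.~D.~Kirwin and S.~Wu, unpublished manuscript, as cited in \cite{BHKMN}.

\bibitem{Knapp}
A.~W.~Knapp, \emph{Representation theory of semisimple groups},
Princeton University Press, 1986.

\bibitem{LW}
N.~C.~Leung and D.~Wang,
\emph{Geodesic rays in the space of K\"ahler metrics with $T$-symmetry}, arXiv:2211.05324.

\bibitem{Szoke}
R.~Sz\H{o}ke, \emph{Adapted complex structures and geometric quantization},
Nagoya Math. J. \textbf{154} (1999), 171--183.

\end{thebibliography}

\end{document}
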